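\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\ber}{Ber}
\DeclareMathOperator{\res}{res}

\title[A Closed Formula for the Super Mumford Form]{A Closed Formula for the Super Mumford Form in the Presence of Arbitrary Punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Diroff's formula for the super Mumford form $\mu$ to super Riemann surfaces of any genus and any spin structure, with any numbers of Ramond and Neveu-Schwarz punctures in the stable range. We make no local freeness assumption. For an arbitrary family we express $\mu$ through five Berezinians built from local bases of sections. We then eliminate the bases. In explicit coordinates, available about every point of supermoduli space, $\mu$ is a product of theta functions and prime forms times two finite determinants of classical kernels. The formula holds to all orders in the odd moduli, up to a constant root of unity. In genus zero it gives the tree-level form with any number of Ramond punctures in elementary terms.
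\end{abstract}

\maketitle

\section{Introduction}

Superstring perturbation theory calls for integrals over moduli spaces of super Riemann surfaces. In genus two, D'Hoker and Phong \cite{DP} integrated out the odd moduli using a projection to the moduli space of spin curves. Donagi and Witten \cite{DW} showed that in high genus there is no such projection. One therefore needs the integrand on supermoduli space itself, with its full dependence on the odd moduli.

For the bosonic string the integrand is determined by the Mumford form \cite{BK}, for which Beilinson and Manin \cite{BM} gave an explicit formula. The super analogue was found by Voronov \cite{Vor}, see also \cite{RSV}. If $\w$ is the relative Berezinian of a family $\pi:X\to S$ and $\lambda_{j/2}=\ber R\pi_*\w^j$, there is a canonical isomorphism
$$\lambda_{3/2}\cong\lambda_{1/2}^5 .$$
The resulting section $\mu$ of $\lambda_{3/2}\lambda_{1/2}^{-5}$ is the super Mumford form.

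Diroff \cite{Di} expressed $\mu$ through bases of the sheaves $R^i\pi_*\w^j$ in two cases of genus $g\ge2$: that of $n_R>6g-6$ Ramond punctures, and that of Neveu-Schwarz punctures with an odd spin structure. In both cases these sheaves are assumed to be locally free. This is a serious restriction. Felder, Kazhdan and Polishchuk \cite{FKP1} showed that it fails on the odd component of supermoduli space, and it also fails at every point once $g\geq 1$ and $n_R>0$ (Proposition \ref{notfree}; compare \cite{W3}).

The isomorphism itself is now known for all stable punctured curves \cite{FKP2}. It is horizontal for a natural flat connection \cite{Max}, and it is the input for the measures with Ramond punctures of Donagi and Ott \cite{DO} and Donagi \cite{Do}. Computations of $\mu$ in coordinates have so far been limited, as far as we know, to low genus. Genus at most two is treated in \cite{W2,FKP3}, and in genus three the resulting measure on spin moduli space is known up to three constants \cite{DFS}. Cacciatori, Grushevsky and Voronov \cite{CGV} computed $\mu$ in genus zero with Neveu-Schwarz punctures and left the Ramond case open.

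In this paper we compute $\mu$ whenever $2g-2+n_{NS}+n_R>0$. We first remove both of Diroff's hypotheses, by running Voronov's argument with an auxiliary divisor. Like its predecessors, the resulting formula involves sections on the super Riemann surface that one still has to find. Our main result involves none. About any point of the moduli space there are explicit coordinates $t_1,\dots,t_n\,|\,\eta_1,\dots,\eta_m$ in which, up to a constant root of unity,
$$
\mu=2^{-m}\,Z(t)\,\det(1+\eta\mathsf B\eta\mathsf S)^5\,\det(1+2\eta\mathsf U\eta\mathsf W+\eta\mathsf V\eta\mathsf W')\;[dt\,|\,d\eta]\;\delta_P\;\hat d_{1/2}^{\,-5}.
$$
Here $Z$ is a product of theta functions and prime forms, and $\eta=\mathrm{diag}(\eta_1,\dots,\eta_m)$. The other matrices consist of values and derivatives of Szeg\H{o} and Bergman kernels on the underlying ordinary curve. The symbols $\delta_P$ and $\hat d_{1/2}$ denote explicit generators of the Neveu-Schwarz line and of $\lambda_{1/2}$.

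The shape of this formula is expected from physics. Our odd coordinates correspond to gravitino fields supported at points. In that gauge, free field path integrals give theta functions times contractions of supercurrents \cite{VV2,DP}, and our functions $\tau_j$ are those of chiral bosonization \cite{Fay,VV1}. Our contribution is to prove such a formula for the algebro-geometric form $\mu$, for all $g$, $n_{NS}$ and $n_R$. The key step is Proposition \ref{rigid}: if each odd modulus is glued in at its own point, then every local correction to Voronov's construction is an even function of a single odd variable, and so is trivial.

The main results are Theorems \ref{main1} and \ref{main2} and Corollary \ref{genus0}, found in Sections \ref{arb}, \ref{univ} and \ref{zero}. Section \ref{prelim} fixes notation, and the Appendix contains the technical lemmas. We treat only smooth curves.

\section{Super Riemann Surfaces and Other Preliminaries}\label{prelim}

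\subsection{Punctures}
Let $\pi:X\to S$ be a family of super Riemann surfaces of genus $g$ over a complex supermanifold. We work locally on $S$. Let $R$ and $P$ be the Ramond and Neveu-Schwarz divisors, with $n_R$ and $n_{NS}$ components, and assume $2g-2+n_{NS}+n_R>0$. In superconformal coordinates $z|\theta$, the distribution $\mathcal D$ is generated by $\partial_\theta+\theta\partial_z$ away from $R$, and by $\partial_\theta+z\theta\partial_z$ near a component $\{z=0\}$ of $R$. It is convenient to use the even line bundles
$$\Ll=\Pi\w,\qquad \G=\Ll^3(2R+P).$$
We write $e=\Pi[dz\,|\,d\theta]$ and expand sections of $\Ll^j$ as $(u(z)+\theta w(z))e^j$, with scalars acting on the right. The Laurent coefficients of $u$ and $w$ are $u_k$ and $w_k$. For $j=1$ the residue is $w_{-1}$.

We use the following facts from \cite{W1,FKP2}. The moduli stack $\M$ is smooth of dimension
$$n\,|\,m=3g-3+n_{NS}+n_R\;\big|\;2g-2+n_{NS}+n_R/2 .$$
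The sheaf of infinitesimal automorphisms is $\Ll^{-2}(-2R-P)$; away from the punctures, a superconformal field congruent to $f\partial_z$ modulo $\mathcal D$ corresponds to $fe^{-2}$. One has $R^1\pi_*\G=0$, and pairing with Kodaira-Spencer classes gives $\Omega^1_\M\cong\pi_*\Pi\G$.

\subsection{The Berezinian of Cohomology}
Put $B(\F)=\ber R\pi_*\F$. This is the Berezinian of a perfect complex, so it exists whether or not the $R^i\pi_*\F$ are locally free. It is multiplicative in exact sequences, and $B(\Pi\F)=B(\F)^{-1}$. Reordering and dualizing such lines produces constant signs, which we ignore.

A \emph{modification} of a line bundle $\F$ is a graded $\pi^{-1}\oo_S$-module $\F'$ such that $\F(-H)\subset\F'\subset\F(H)$ for some effective relative divisor $H$, with $\pi_*(\F(H)/\F')$ locally free. Then $R\pi_*\F'$ is perfect. For two modifications we have
\begin{equation}\label{rel}
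B(\F')=B(\F'')\otimes(\F':\F''),\qquad (\F':\F''):=\frac{\ber\pi_*(\F(H)/\F'')}{\ber\pi_*(\F(H)/\F')} .
\end{equation}
The line $(\F':\F'')$ is independent of $H$. It is a tensor product of local factors, one for each place where $\F'$ and $\F''$ differ.

Serre duality extends to modifications. If $\F'$ is a modification of $\oo$, let $\F'^\perp$ be its annihilator under the local residue pairing, a modification of $\w$. The sum of residues pairs principal parts with global sections, and so gives $B(\F')\cong B(\F'^\perp)$. For two modifications, these isomorphisms differ by the product of the local isomorphisms
\begin{equation}\label{locserre}
(\F':\F'')\cong(\F'^\perp:\F''^\perp)
\end{equation}
defined by the residue. In particular $B(\oo)\cong\lambda_{1/2}=B(\Ll)^{-1}$.

\subsection{The Super Mumford Isomorphism}\label{smi}
Let $\nu$ be an even meromorphic section of $\Ll$ whose divisor $D$ is a difference of effective relative divisors. Multiplication by $\nu$ and \eqref{rel} give
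\begin{equation}\label{step}
B(\Ll^j)\otimes B(\Ll^{j-1})^{-1}\cong(\Ll^j:\nu\Ll^{j-1})\cong(\oo:\oo(-D)).
\end{equation}
The second map divides by a generator of $\Ll^j$ near $D$. By Lemma \ref{norm} the choice of generator does not matter. The right side is independent of $j$, so
\begin{equation}\label{mum}
B(\Ll^3)\cong B(\Ll)^3B(\oo)^{-2}\cong B(\Ll)^5 .
\end{equation}
This is Voronov's isomorphism. It is independent of $\nu$, again by Lemma \ref{norm}.

For a divisor $D=\{z=0\}$ put $\delta_D=[1\,|\,\theta]$. By Lemma \ref{norm} it generates $(\F:\F(-D))$ for every even line bundle $\F$. We extend $\delta$ multiplicatively to sums and differences of such divisors. At the punctures we use superconformal coordinates. Then $\delta_R^2$ is independent of the coordinates (\cite[Appendix C]{W2}, \cite[Appendix A]{Di}), and we identify it with $1$. Thus $B(\G)=B(\Ll^3)\otimes B(\oo_P)$, and the section corresponding to \eqref{mum} is
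$$\mu\in B(\G)^{-1}\otimes B(\oo_P)\otimes\lambda_{1/2}^{-5}.$$
For the universal family, $B(\G)^{-1}=\ber\M$.

\section{The Case of an Arbitrary Family}\label{arb}

\subsection{Various Bases}
Let $H$ be a sum of $2g+1+n_R$ disjoint coordinate divisors, away from the punctures. On the reduced fibers $\Ll(H)$ has degree $3g+n_R/2\ge2g$, so it is base point free, and $R^1\pi_*\Ll(H)=0$. We may therefore choose an even section $\nu$ of $\Ll(H)$ whose divisor $T$ is a sum of disjoint coordinate divisors, away from $H$, $R$ and $P$. Set
$$V_0=\pi_*\oo(H),\quad V_1=\pi_*\Ll(2H),\quad V_2=\pi_*\Ll^2(3H),\quad V_3=\pi_*\G(4H).$$
On a fiber, each of these four sheaves is a sum of two line bundles of degree at least $2g-1$. Hence the first cohomology vanishes and the $V_j$ are locally free.

Choose a basis $\Bb_0$ of $V_0$. For $j=1,2,3$ complete $\nu\Bb_{j-1}$ to a basis $\Bb_j=\nu\Bb_{j-1}\cup\Bb_j'$ of $V_j$. Choose also a basis $\Bb$ of $\pi_*\G$. Writing $[\,\cdot\,]$ for the Berezinian of a basis, put
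\begin{equation}\label{gens}
d_{1/2}=[\Bb_0]\,\delta_H^{-1}\in B(\oo)=\lambda_{1/2},\qquad d_{3/2}=[\Bb]^{-1}\in B(\G)^{-1}.
\end{equation}
The restriction of a line bundle to a sum of coordinate divisors has a \emph{standard basis} $z^if\,|\,\theta z^if$, where $f$ is a local generator. Its Berezinian is the corresponding $\delta$.

\subsection{Relating the Chosen Bases}\label{mats}
Put $T_1=T_2=T$ and $T_3=T+2R+P$. For $j=1,2,3$ the map $\nu:V_{j-1}\to V_j$ is injective, and its cokernel is the module of sections on $T_j$. Let $M_j$ be the matrix whose columns are the restrictions of the elements of $\Bb_j'$ to $T_j$, in the standard basis. Define generators $\beta_j\in B(\Ll^j)$ by
$$\beta_j=[\Bb_j]\,\delta_H^{-j-1}\quad(j\le2),\qquad \beta_3=[\Bb_3]\,\delta_H^{-4}\delta_P^{-1}.$$
As a meromorphic section of $\Ll$, $\nu$ has divisor $T-H$. So under \eqref{step}
\begin{equation}\label{r1}
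\beta_j\beta_{j-1}^{-1}=\ber M_j\cdot\delta_T\delta_H^{-1},\qquad j=1,2,3 .
\end{equation}

Next, the residue pairing gives an exact sequence
$$0\longrightarrow V_0\longrightarrow\pi_*\big(\oo(H)/\oo(-2H)\big)\longrightarrow(\Pi V_1)^*\longrightarrow0 .$$
Let $M_0$ be the matrix whose columns are the elements of $\Bb_0$ and any lifts of the basis dual to $\Bb_1$, in the standard basis of the middle term. The lifts are given by a one-sided inverse of the matrix of residues. Thus $[\Bb_0][\Bb_1]=\ber M_0\cdot\delta_H^3$. The standard bases of $\oo/\oo(-2H)$ and $\Ll(2H)/\Ll$ are dual up to order and sign, so under Serre duality
\begin{equation}\label{r2}
\beta_0\beta_1=\ber M_0 .
\end{equation}

Finally, $V_3/\pi_*\G=\pi_*(\G(4H)|_{4H})$. Let $M_4$ express $\Bb_3$ in terms of $\Bb$ and any lifts of the standard basis of this quotient. Then
\begin{equation}\label{r3}
\beta_3=\ber M_4\cdot d_{3/2}^{-1}\,\delta_P^{-1}.
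\end{equation}

\subsection{An Expression for $\mu$}
Eliminating $\delta_T\delta_H^{-1}$ from \eqref{r1} and then using \eqref{r2}, we find that under \eqref{mum}
$$\beta_3=\frac{\ber M_2\,\ber M_3}{(\ber M_1)^2}\,\beta_1^3\beta_0^{-2}=\frac{(\ber M_0)^3\,\ber M_2\,\ber M_3}{(\ber M_1)^2}\,d_{1/2}^{-5}.$$
Together with \eqref{r3} this proves the following.

\begin{thm}\label{main1}
Let $\pi:X\to S$ be any family of super Riemann surfaces with $2g-2+n_{NS}+n_R>0$. Near every point of $S$, with the generators \eqref{gens} and the matrices of Section \ref{mats},
$$\mu=\pm\,\frac{(\ber M_0)^3\,\ber M_2\,\ber M_3}{(\ber M_1)^2\,\ber M_4}\;d_{3/2}\;\delta_P\;d_{1/2}^{-5}.$$
\end{thm}

\section{The Case of the Universal Family}\label{univ}

\subsection{Coordinates on $\M$}\label{chart}
A point of $\M$ is a curve $C$ with marked divisors $R$ and $P$ and a line bundle $J$ with $J^2\cong K(R)$, where $K$ is the canonical bundle. For a half-integral divisor $F=\sum f_p\,p$ such that $F-jR/2$ is integral, write
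$$K^{j/2}(F):=J^j(F-jR/2).$$
Fix a local coordinate $z$ and a root $dz^{1/2}$ at every point that appears below. The \emph{standard generator} of $K^{j/2}(F)$ at $p$ is $z^{-f_p}dz^{j/2}$. All values and expansions refer to these choices.

The split super Riemann surface has $\oo=\oo_C\oplus\Pi J$, with $\theta$ the standard generator of $J$. The decomposition of a section into $(u,w)$ reads
$$\Ll^j=K^{j/2}(-\tfrac j2R)\oplus\Pi K^{(j+1)/2}(\tfrac{1-j}2R),\qquad \G=K^{3/2}(P+\tfrac12R)\oplus\Pi K^2(P+R).$$

Choose reduced divisors $\bx=x_1+\dots+x_m$ and $\by=y_1+\dots+y_n$, and an integral divisor $Q$ of degree $n_R/2$, not necessarily effective. The $x_a$ must avoid $R$, $P$, $\by$ and $Q$. The $y_i$ are allowed to be punctures. Put
\begin{equation}\label{Fs}
F_1=Q-\tfrac12R,\qquad F_3=P+\tfrac12R-\bx,\qquad F_4=P+R-\by .
\end{equation}
We require that $K^{j/2}(F_j)$ be acyclic, that is $H^0=H^1=0$, for $j=1,3,4$. Such a choice exists at every point of $\M$. Indeed, $K^{3/2}(P+\frac12R)$ and $K^2(P+R)$ have no $H^1$, and they have $m$ and $n$ independent sections, so general $\bx$ and $\by$ will do. Also $Q$ can be chosen to make $K^{1/2}(F_1)$ any line bundle of degree $g-1$.

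Let $\xi_i=\partial_z$ if $y_i$ is a puncture, and $\xi_i=z^{-1}\partial_z$ otherwise. Cut out a small disc about $y_i$ and glue it back by the time $t_i$ flow of $\xi_i$. This gives a family of curves over a small polydisc $S_0$ with coordinates $t_1,\dots,t_n$. It carries the bundle $J$, the chosen points and their local coordinates.

Let $S=S_0\times\Cx^{0|m}$, with odd coordinates $\eta_1,\dots,\eta_m$, and let $X_0\to S$ be the pullback of the split family. Define $X\to S$ to agree with $X_0$ away from the $x_a$, and to have at $x_a$ the superconformal coordinates
\begin{equation}\label{glue}
z'=z+\theta\eta_a/z,\qquad\theta'=\theta+\eta_a/z,\qquad\text{so that}\quad e'=(1-\theta\eta_a/z^2)\,e .
\end{equation}
Substitution shows that $(\tilde u(z')+\theta'\tilde w(z'))e'^j=(u+\theta w)e^j$, where
\begin{equation}\label{transf}
u=\tilde u+\eta_a\tilde w/z,\qquad w=\tilde w+\eta_a\big(\partial_z\tilde u/z-j\tilde u/z^2\big).
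\end{equation}
Hence $(u,w)$ is regular on $X$ at $x_a$ if and only if it has at most a double pole and
\begin{equation}\label{rho}
\rho_a:=\big(u_{-2},\;\;u_{-1}-\eta_aw_0,\;\;w_{-2}+j\eta_au_0,\;\;w_{-1}+(j-1)\eta_au_1\big)=0 .
\end{equation}

We compute the Kodaira-Spencer map. The class of $\partial_{t_i}$ is $\pm\xi_i$, for every $t$. It pairs with a section of $\G$ to give $\pm\ell_i$, where
$$\ell_i:=\res_{y_i}(\xi_iw)$$
is the value of $w$ at $y_i$ in the standard generator of $K^2(P+R)$. Differentiating \eqref{glue} in $\eta_a$ gives the vector field $-(\theta/z)\partial_{z'}+(1/z)\partial_{\theta'}$. Since $\partial_{\theta'}\equiv-\theta'\partial_{z'}$ modulo $\mathcal D$, it corresponds to
$$-(2\theta/z+\eta_a/z^2)\,e'^{-2}=-(2\theta/z+\eta_a/z^2)\,e^{-2}.$$
Multiplying by $(u+\theta w)e^3$ and taking the residue gives $-2k_a$, where
$$k_a:=u_0-\tfrac12\eta_aw_1 .$$

By acyclicity the $\ell_i$ and $k_a$ form a basis of the dual of $\pi_*\G$ at $\eta=0$, and hence on all of $S$. Therefore $t\,|\,\eta$ are local coordinates on $\M$. If $\Phi_3\in B(\G)$ is the Berezinian of the basis dual to the $\ell_i$ and $k_a$, then
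\begin{equation}\label{ks}
\Phi_3^{-1}=\pm2^{-m}[dt\,|\,d\eta].
\end{equation}

\subsection{A Generator of $\lambda_{1/2}$}\label{gen12}
Fix a symplectic basis of cycles $A_i,B_i$ on $C$, the normalized holomorphic differentials $\varphi_1,\dots,\varphi_g$, and a point $q$ distinct from those already chosen. Let $\Hh$ be the modification of $\Ll$ that agrees with $\Ll$ near the $x_a$, and elsewhere consists of the pairs with $u\in K^{1/2}(F_1)$ and $w\in K(q)$.

On a fiber, $H^1(\Hh)=0$ and $H^0(\Hh)=\Pi H^0(K)$. So $\pi_*\Hh$ has a unique basis whose $w$-components have the identity as their matrix of $A$-periods. Let $\Phi_1$ be the Berezinian of this basis. The standard generators at $Q$ and $q$ identify $B(\Hh)$ with $B(\Ll)$, and we put
$$\hat d_{1/2}=\Phi_1^{-1}\in\lambda_{1/2}.$$
If $n_R=0$ and $H^0(J)=0$, one may take $Q=0$. Then $\hat d_{1/2}$ is the usual generator, given by the normalized holomorphic sections of $\w$.

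\subsection{Some Classical Functions}\label{classical}
The following objects live on the ordinary curve and are chosen holomorphically in $t$. Let $s$ be a meromorphic section of $J$ with no zero or pole at the chosen points. Put $\Delta=\mathrm{div}(s)-\frac12R$, so that $2\Delta$ is a canonical divisor. Near $p$ we write $s=(c_p+O(z))z^{\Delta_p}dz^{1/2}$.

Lift all points to the universal cover. Let $\alpha$ be the Abel map and $E(z,y)\sim z-y$ the prime form \cite{Fay}. By Riemann's theorem there is a theta function $\vartheta$ with half-integer characteristic such that, for $A$ integral of degree $g-1$, $\vartheta(\alpha(A-\Delta))=0$ exactly when $H^0(\oo_C(A))\ne0$. The expression
$$\sigma(z)=s(z)\prod_pE(z,p)^{-\Delta_p}$$
has no zeros or poles. When $K^{j/2}(F)$ has degree $g-1$, set $v=\alpha(F+(j-1)\Delta)$ and
\begin{equation}\label{tau}
\tau_j(F)=\vartheta(v)\prod_{p<p'}E(p,p')^{f_pf_{p'}}\prod_p\sigma(p)^{(1-j)f_p}.
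\end{equation}
Because of the fractional powers, $\tau_j(F)$ is defined only up to a root of unity. We write $\doteq$ for equality up to a root of unity. When $K^{j/2}(F)$ is acyclic, set
\begin{equation}\label{szego}
G_{j,F}(z,y)=\frac{\vartheta(v+\alpha(y-z))}{\vartheta(v)\,E(z,y)}\Big(\frac{\sigma(y)}{\sigma(z)}\Big)^{1-j}\prod_p\Big(\frac{E(y,p)}{E(z,p)}\Big)^{f_p}.
\end{equation}
By Lemma \ref{kernel} this is the Szeg\H{o} kernel: the unique section of $K^{j/2}(F+y)$ with principal part $1/(z-y)$. This property fixes the branches in \eqref{szego}.

Write $G_j=G_{j,F_j}$ for $j=1,3,4$. Let $G_2(z,y)=\partial_z\partial_y\log E(z,y)$ be the Bergman kernel, which has principal part $(z-y)^{-2}$ and no $A$-periods. Expanding in the coordinate $y$ at $x_b$, define $\psi_b$ and $\chi_b$ by
$$G_3(z,y)=\psi_b(z)\,y^{-1}+\chi_b(z)+O(y).$$
Near $x_b$ we have $G_3=(z/y)\big((z-y)^{-1}+\text{holomorphic}\big)$. So $\psi_b=1+O(z)$ and $\chi_b=z^{-1}+O(z)$ at $x_b$. Elsewhere both are sections of $K^{3/2}(P+\frac12R)$, and they vanish at the other $x_a$.

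Define $m\times m$ matrices with zero diagonal by putting, for $a\ne b$,
\begin{equation}\label{matrices}
\begin{aligned}
\mathsf S_{ab}&=G_1(x_a,x_b),&\mathsf U_{ab}&=\partial_z\chi_b(x_a),&\mathsf W_{ab}&=G_4(x_a,x_b),\\
\mathsf B_{ab}&=G_2(x_a,x_b),&\mathsf V_{ab}&=\partial_z\psi_b(x_a),&\mathsf W'_{ab}&=\partial_zG_4(x_a,x_b).
\end{aligned}
\end{equation}
With $\eta=\mathrm{diag}(\eta_1,\dots,\eta_m)$, put
\begin{equation}\label{dets}
D_1=\det(1+\eta\mathsf B\eta\mathsf S),\qquad D_3=\det(1+2\eta\mathsf U\eta\mathsf W+\eta\mathsf V\eta\mathsf W').
\end{equation}
These determinants would be the same for any other diagonal entries. Indeed, their logarithms are sums of traces of powers, in which a diagonal entry always stands, cyclically, between two factors $\eta_a$. Finally, for general points $q_1,\dots,q_g$, put
\begin{equation}\label{Z0}
Z_0=\frac{\tau_2(q-q_1-\dots-q_g)}{\det\varphi_i(q_k)} .
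\end{equation}

\subsection{Comparison with the Split Family}\label{compare}
By \eqref{transf}, $X$ and $X_0$ have the same sections of $\Ll^j$ once poles at the $x_a$ are allowed. They also have the same residues, since for $j=1$ the difference $w-\tilde w=\eta_a\partial_z(\tilde u/z)$ is a derivative. Let $\F$ be one of the sheaves $\Ll^j$, $\G$, $\Hh$ on $X$, and let $\F_0$ be its counterpart on $X_0$. By \eqref{rho}, $\F$ is a modification of the corresponding line bundle on $X_0$, and
$$B(\F)=B(\F_0)\otimes\bigotimes_a(\F:\F_0)_{x_a}.$$

Near $x_a$, both sheaves are pulled back from $S_a=S_0\times\Cx^{0|1}$, whose only odd coordinate is $\eta_a$. Since $S_0$ is an ordinary manifold, we have:
\begin{equation}\label{parity}
\text{every even function on $S_a$ is independent of $\eta_a$.}
\end{equation}
The line $(\F:\F_0)_{x_a}$ is defined on $S_a$ and is canonically trivial at $\eta_a=0$. By \eqref{parity} this trivialization has a unique even extension to $S_a$. We obtain isomorphisms
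$$\iota:B(\F)\xrightarrow{\ \sim\ }B(\F_0).$$
They commute with all identifications that take place away from the $x_a$, in particular with those at $R$, $P$, $Q$ and $q$.

\begin{prop}\label{rigid}
The isomorphisms $\iota$ carry the super Mumford form of $X$ to that of $X_0$.
\end{prop}

\begin{proof}
Take for $\nu$ the pair $(s,0)$, regarding $s$ as a meromorphic section of $K^{1/2}(-\frac12R)$. It is a meromorphic section of $\Ll$ on both $X_0$ and $X$. On $X$ it has a nilpotent pole at $x_a$. For large $N$, however, $z'^N\nu/e'$ is regular there and defines an effective relative divisor. So $\nu$ may be used in \eqref{step} for both families. Near $x_a$, the section $\nu$ and its divisor are defined over $S_a$.

Multiplication by $\nu$ is the same map on meromorphic sections for the two families. So by \eqref{rel}, the first isomorphism of \eqref{step} for $X$ is obtained from that for $X_0$ by tensoring with the local isomorphisms
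$$\frac{(\Ll^j:\Ll_0^j)_{x_a}}{(\Ll^{j-1}:\Ll_0^{j-1})_{x_a}}\cong\frac{(\Ll^j:\nu\Ll^{j-1})_{x_a}}{(\Ll_0^j:\nu\Ll_0^{j-1})_{x_a}} .$$
The isomorphism $(\Ll^j:\nu\Ll^{j-1})\cong(\Ll^k:\nu\Ll^{k-1})$ given by \eqref{step} is a product of local isomorphisms. These are the same for $X$ and $X_0$ except at the $x_a$. The residues agree, so the Serre isomorphisms of $X$ and $X_0$ differ by the local isomorphisms \eqref{locserre} for the pair $\oo_X,\oo_{X_0}$. These again sit at the $x_a$.

It follows that the ratio $\iota(\mu_X)/\mu_{X_0}$ is a product $\prod_ah_a$ of even invertible functions, where $h_a$ is the composite of the local isomorphisms and trivializations at $x_a$. All of these are defined over $S_a$, so $h_a$ is a function on $S_a$. At $\eta_a=0$ the two families coincide near $x_a$, so $h_a=1$ there. By \eqref{parity}, $h_a=1$.
\end{proof}

\subsection{Relating the Chosen Bases}
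Let $\Phi_1^0$ and $\Phi_3^0$ be defined as $\Phi_1$ and $\Phi_3$ were, but on $X_0$. We compare them with $\iota\Phi_1$ and $\iota\Phi_3$.

Let $\F$ be $\Hh$ (with $j=1$) or $\G$ (with $j=3$), and put $V=\pi_*\F_0(2\bx)$. The components of $\rho_a$ in \eqref{rho} are coordinates on $\F_0(2\bx)/\F$ at $x_a$. They are defined over $S_a$, and at $\eta_a=0$ they become the principal part. So they realize the trivialization that defines $\iota$.

Let $\Theta$ be the map from $V$ to a free module whose components are the $\rho_a$ together with the normalizing functionals. These are the $A$-periods of $w$ for $j=1$, and the $\ell_i$ and $k_a$ for $j=3$. Let $\Theta_0$ be the same map with every $\eta_a$ set to zero. Then $\Theta_0$ is an isomorphism, and hence so is $\Theta$. Under $B(\F)\cong\ber V\cong B(\F_0)$, the generators $\Phi_j$ and $\Phi_j^0$ are the Berezinians of the preimages of the standard basis under $\Theta$ and $\Theta_0$. Therefore
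\begin{equation}\label{transfer}
\Phi_j^0=\ber(\Theta\Theta_0^{-1})\cdot\iota\Phi_j .
\end{equation}
We use the components of $\Theta_0$ as coordinates on $V$. Those coming from $u$ are even directions and those coming from $w$ are odd. If $\Theta$ and $\Theta_0$ share some components, then $\Theta\Theta_0^{-1}$ is block triangular, and its Berezinian may be computed on the submodule where these components vanish. In the matrices below the diagonal entries are really finite parts of the kernels. As noted after \eqref{dets}, they do not affect the result.

For $j=1$ the shared components are $u_{-2}$, $w_{-1}$ and the periods. Where they vanish,
$$u=\sum_bG_1(z,x_b)\,u_{-1,b},\qquad w=\sum_bG_2(z,x_b)\,w_{-2,b}.$$
The remaining components of $\Theta$ are $u_{-1}-\eta w_0$ and $w_{-2}+\eta u_0$. Hence
$$\ber(\Theta\Theta_0^{-1})=\ber\begin{pmatrix}1&-\eta\mathsf B\\ \eta\mathsf S&1\end{pmatrix}=D_1 .$$

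For $j=3$, first subtract $3\eta_ak_a$ from the component $w_{-2}+3\eta_au_0$. This does not change the Berezinian, and it turns that component into $w_{-2}$. The shared components are now $u_{-2}$, $w_{-2}$ and the $\ell_i$. Where they vanish,
$$u=\sum_b\big(\chi_b\,u_{-1,b}+\psi_b\,u_{0,b}\big),\qquad w=\sum_bG_4(z,x_b)\,w_{-1,b}.$$
The remaining components of $\Theta$ are $u_{-1}-\eta w_0$, $u_0-\frac12\eta w_1$ and $w_{-1}+2\eta u_1$. Hence
$$\ber(\Theta\Theta_0^{-1})=\ber\left(\begin{array}{cc|c}1&0&-\eta\mathsf W\\0&1&-\frac12\eta\mathsf W'\\ \hline 2\eta\mathsf U&2\eta\mathsf V&1\end{array}\right)=D_3^{-1}.$$
By \eqref{transfer} we conclude that
\begin{equation}\label{odd}
\Phi_1^0=D_1\,\iota\Phi_1,\qquad\Phi_3^0=D_3^{-1}\,\iota\Phi_3 .
\end{equation}

\subsection{The Split Family}
The form $\mu_{X_0}$ is pulled back from the ordinary manifold $S_0$, so we may compute it at one point at a time. We use the generators $\varepsilon_j(F)$ of $\det R\Gamma(K^{j/2}(F))$ given by Lemma \ref{boson}.

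The pullback of $K^{j/2}(F)$ to the split surface is $K^{j/2}(F)\oplus\Pi K^{(j+1)/2}(F+\frac12R)$. Its Berezinian of cohomology has the generator
$$b_j(F)=\varepsilon_j(F)\,\varepsilon_{j+1}(F+\tfrac12R)^{-1}.$$
Put $b_j=b_j(-\frac j2R)\in B(\Ll^j)$. Parts (a) and (d) of Lemma \ref{boson} give
$$b_j(F+p)\doteq b_j(F)\,\delta_p,\qquad s\cdot b_j(F)\doteq\kappa\,b_{j+1}(F-\Delta),$$
where $\kappa=\kappa_1^{-1}\prod_{r\in R}c_r^{-1/2}$ is independent of $j$ and $F$.

Take $\nu=(s,0)$, with divisor $D=\Delta-\frac12R$. Then \eqref{step} sends $b_jb_{j-1}^{-1}$ to $\kappa^{-1}\delta_D$, up to a root of unity, for every $j$. Hence $b_3\doteq b_1^3b_0^{-2}$. By part (c), Serre duality sends $b_0=\varepsilon_0(0)/\varepsilon_1(\frac12R)$ to $\varepsilon_2(0)/\varepsilon_1(-\frac12R)=b_1^{-1}$. Therefore
\begin{equation}\label{splitmu}
\mu_{X_0}\doteq b_3^{-1}b_1^5 .
\end{equation}

By parts (a) and (b), the basis of $H^0(K^{3/2}(P+\frac12R))$ dual to evaluation at $\bx$ has determinant $\varepsilon_3(P+\frac12R)/\tau_3(F_3)$. Likewise the basis of $H^0(K^2(P+R))$ dual to evaluation at $\by$ has determinant $\varepsilon_4(P+R)/\tau_4(F_4)$. Since $b_3(P+\frac12R)\doteq b_3\,\delta_R^2\,\delta_P$, we get
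$$\Phi_3^0\doteq\frac{\tau_4(F_4)}{\tau_3(F_3)}\,b_3\,\delta_P .$$

In the same way, evaluation at $q_1,\dots,q_g$ shows that the basis $\varphi_1,\dots,\varphi_g$ of $H^0(K(q))$ has determinant $\varepsilon_2(q)/Z_0$. The canonical generator for the acyclic bundle $K^{1/2}(F_1)$ is $\varepsilon_1(F_1)/\tau_1(F_1)$. Removing the standard generators at $Q$ and $q$, we get
$$\Phi_1^0\doteq\frac{Z_0}{\tau_1(F_1)}\,b_1 .$$
Substituting both expressions into \eqref{splitmu} gives
\begin{equation}\label{body}
\mu_{X_0}\doteq\frac{\tau_4(F_4)}{\tau_3(F_3)}\Big(\frac{\tau_1(F_1)}{Z_0}\Big)^5(\Phi_3^0)^{-1}\,\delta_P\,(\Phi_1^0)^5 .
\end{equation}
Choose the branches continuously in $t$. The ratio of the two sides is then a holomorphic function on $S_0$ whose values are roots of unity, so it is constant.

\subsection{An Expression for $\mu$}
Combining Proposition \ref{rigid} with \eqref{body}, \eqref{odd} and \eqref{ks}, we obtain our main result.

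\begin{thm}\label{main2}
Let $2g-2+n_{NS}+n_R>0$. Every point of $\M$ has local coordinates $t\,|\,\eta$ as constructed in Section \ref{chart}. In any such coordinates, up to a constant root of unity,
\begin{multline*}
\mu=2^{-m}\,\frac{\tau_4(P+R-\by)}{\tau_3(P+\frac12R-\bx)}\left(\frac{\tau_1(Q-\frac12R)}{Z_0}\right)^{5}\\
\times\det(1+\eta\mathsf B\eta\mathsf S)^5\,\det(1+2\eta\mathsf U\eta\mathsf W+\eta\mathsf V\eta\mathsf W')\;[dt\,|\,d\eta]\;\delta_P\;\hat d_{1/2}^{\,-5}.
\end{multline*}
Here $\tau_j$, $Z_0$ and the matrices are given by \eqref{tau}, \eqref{Z0} and \eqref{matrices}, and $\hat d_{1/2}$ is the generator of Section \ref{gen12}.
\end{thm}

The same proof allows a different divisor $Q$ in each of the five factors of $\lambda_{1/2}^{-5}$. The three fifth powers in the formula then become products over the five choices.

\section{The Genus Zero Case}\label{zero}

\subsection{An Expression for $\mu$}
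Let $C=\mathbb P^1$, with a global coordinate $z$ in which all the chosen points are finite. We use its translates as local coordinates. Fix three punctures $v_1,v_2,v_3$ and let the $y_i$ be the others. Up to sign and translation, the $t_i$ are then the positions of the $y_i$. Choose signs $\epsilon_r=\pm1$ at the Ramond points with $\sum\epsilon_r=0$, and let $Q$ be the sum of the points with $\epsilon_r=1$.

Every line bundle of degree $-1$ is acyclic, so the $x_a$ may be any distinct points other than the punctures. We have $\vartheta=1$ and $E(z,y)=z-y$. After scaling $s$ we also have $\sigma=1$ and $Z_0=1$.

Let $p$ run over the Neveu-Schwarz points and $r$ over the Ramond points. Put $x_{ab}=x_a-x_b$ and
$$h(z)=\prod_a(z-x_a)\prod_p(z-p)^{-1}\prod_r(z-r)^{-1/2}.$$
Then $G_3(z,y)=h(z)/\big((z-y)h(y)\big)$. Fix one branch of $(z-r)^{1/2}$ near each $x_a$, compatibly with the chosen generator of $J$ there. For $a\neq b$, \eqref{matrices} becomes
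\begin{equation}\label{mat0}
\begin{aligned}
\mathsf S_{ab}&=\frac1{x_{ab}}\prod_r\Big(\frac{x_b-r}{x_a-r}\Big)^{\epsilon_r/2},&\mathsf B_{ab}&=\frac1{x_{ab}^2},\\
\mathsf V_{ab}&=\frac{h'(x_a)}{x_{ab}\,h'(x_b)},&\mathsf U_{ab}&=\mathsf V_{ab}\Big(\frac1{x_{ab}}-\frac{h''(x_b)}{2h'(x_b)}\Big),\\
\mathsf W_{ab}&=\frac1{x_{ab}}\prod_{k=1}^3\frac{x_b-v_k}{x_a-v_k},&\mathsf W'_{ab}&=-\mathsf W_{ab}\Big(\frac1{x_{ab}}+\sum_{k=1}^3\frac1{x_a-v_k}\Big).
\end{aligned}
\end{equation}
Evaluating \eqref{tau} on the divisors \eqref{Fs}, we obtain the following case of Theorem \ref{main2}.

\begin{cor}\label{genus0}
Let $g=0$ and $n_{NS}+n_R\ge3$. With $D_1$ and $D_3$ given by \eqref{dets} and \eqref{mat0},
\begin{multline*}
\mu\doteq2^{-m}\prod_{k<l}(v_k-v_l)\;\prod_{r<r'}(r-r')^{(5\epsilon_r\epsilon_{r'}-1)/4}\\
\times\frac{\prod_{a,p}(x_a-p)\;\prod_{a,r}(x_a-r)^{1/2}}{\prod_{p<p'}(p-p')\;\prod_{p,r}(p-r)^{1/2}\;\prod_{a<b}x_{ab}}\;D_1^5\,D_3\;[dt\,|\,d\eta]\;\delta_P\;\hat d_{1/2}^{\,-5}.
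\end{multline*}
\end{cor}

For $n_R=0$ the constant $2^{-m}=2^{2-n_{NS}}$ is the one found in \cite{CGV}. The critical exponent is visible in \eqref{mat0}. As $x_1\to x_2$, the coefficients of $\eta_1\eta_2$ in $D_1^5$ and $D_3$ have leading terms $-10x_{12}^{-3}$ and $10x_{12}^{-3}$, which cancel.

\subsection{Relation to the Measure}
In any genus, $\mu$ is a section of $\ber\M$ with values in $B(\oo_P)\otimes\lambda_{1/2}^{-5}$. To obtain a measure, one pairs the first factor with vertex operators and the second with its counterpart for the opposite chirality \cite{W2,DO,Do}. Theorem \ref{main2} makes the holomorphic input of these constructions explicit. Since $D_1^5D_3$ is a polynomial in the $\eta_a$, every term of the odd expansion of $\mu$ can be read off from it. We do not address the pairing or the integration here.

\appendix
\section{A Few Technical Results}

\subsection{Independence of Choices}
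The following lemma is due to Voronov \cite{Vor}, see also \cite{Di,FKP2}. We include a proof because Proposition \ref{rigid} uses divisors that are neither reduced nor effective. The second part uses the standard symmetry argument for the Deligne pairing.

\begin{lem}\label{norm}
Let $\F$ be an even line bundle on $X$.
\begin{enumerate}
\item If $D$ is a difference of effective relative divisors, then the isomorphism $(\oo:\oo(-D))\cong(\F:\F(-D))$ given by a generator of $\F$ near $D$ is independent of the generator.
\item The isomorphism $B(\F\Ll)B(\F)^{-1}\cong B(\Ll)B(\oo)^{-1}$ obtained as in \eqref{step} is independent of $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) it suffices to show, for $D$ effective, that multiplication by an even unit $f_0(z)+\theta f_1(z)$ has Berezinian $1$ on $\pi_*\oo_D$. Locally $D$ has an even equation $h_0(z)+\theta h_1(z)$. By Weierstrass division, $N=\oo_S\{z\}/(h_0)$ is free over $\oo_S$. We have $\oo_D/\theta\oo_D\cong N$ and $\theta\oo_D\cong\Pi N$. The unit acts on both by $f_0$, so the two determinants cancel.

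For (2), choose a meromorphic section of $\F$ whose divisor $D'$ is disjoint from $D=\mathrm{div}\,\nu$. Use the two sections to identify $\Ll=\oo(D)$ and $\F=\oo(D')$. By (1), the isomorphism in question is then the decomposition
$$(\oo(D+D'):\oo)=(\oo(D):\oo)\otimes(\oo(D'):\oo)$$
into local factors. This description is symmetric in $\Ll$ and $\F$. So the isomorphism equals the one built from the section of $\F$ alone. Given two choices of $\nu$, take $D'$ disjoint from both divisors.
\end{proof}

\subsection{Theta Functions}
The next two lemmas are forms of classical identities \cite{Fay,VV1}. We prove them in the normalization of Section \ref{classical}, because we need to know how the constants for different $j$ are related.

\begin{lem}\label{kernel}
If $K^{j/2}(F)$ is acyclic, then \eqref{szego} is its Szeg\H{o} kernel.
\end{lem}

\begin{proof}
Multiplication by $s^j$ identifies $\oo_C(F+j\Delta)$ with $K^{j/2}(F)$. By the definition of $\sigma$,
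$$G_{j,F}(z,y)=s(z)^js(y)^{-j}\,G_{0,F+j\Delta}(z,y).$$
So we may assume $j=0$. Then $v=\alpha(F-\Delta)$, and \eqref{szego} equals
$$\frac{\vartheta(v+\alpha(y-z))}{\vartheta(v)E(z,y)}\cdot\frac{s(y)}{s(z)}\prod_p\Big(\frac{E(y,p)}{E(z,p)}\Big)^{f_p-\Delta_p}.$$

Let $\Omega$ be the period matrix. Up to sign, $\vartheta$ and $E$ are unchanged along $A_k$. Along $B_k$, up to sign, $\vartheta(v)$ is multiplied by $\exp(-\pi i\Omega_{kk}-2\pi iv_k)$ and $E(z,p)$ by $\exp(-\pi i\Omega_{kk}-2\pi i\alpha_k(z-p))$. So when $z$ traverses $B_k$, the first factor above is multiplied by $\exp(2\pi iv_k)$ and the second by $\exp(-2\pi iv_k)$, up to roots of unity. Thus $|G_{0,F}|$ is single valued in $z$.

By Riemann's theorem, the zero divisor of $\vartheta(v+\alpha(y-z))$ is the unique effective divisor equivalent to $F+y$. So $G_{0,F}$ has the same divisor as the Szeg\H{o} kernel. Their ratio is constant by the maximum principle, and it tends to $1$ as $z\to y$.
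\end{proof}

\begin{lem}\label{boson}
There are generators $\varepsilon_j(F)$ of $\det R\Gamma(C,K^{j/2}(F))$, defined up to roots of unity, with the following properties.
\begin{enumerate}
\item[(a)] $\varepsilon_j(F+p)\doteq\varepsilon_j(F)\otimes z^{-f_p-1}dz^{j/2}$.
\item[(b)] If $K^{j/2}(F)$ is acyclic, then $\varepsilon_j(F)\doteq\tau_j(F)\cdot1$, where $1$ is the canonical generator.
\item[(c)] Serre duality sends $\varepsilon_j(F)$ to $\varepsilon_{2-j}(-F)$.
\item[(d)] There are constants $\kappa_0,\kappa_1$, independent of $j$ and $F$, such that
$$s\cdot\varepsilon_j(F)\doteq\kappa_0\,\kappa_1^{\,j}\prod_pc_p^{f_p}\;\varepsilon_{j+1}(F-\Delta).$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j$ and call $F$ acyclic if $K^{j/2}(F)$ is. Define $\varepsilon_j$ by (b) for one acyclic divisor and by (a) for all other divisors. For acyclic $F$ write $\varepsilon_j(F)=\tilde\tau(F)\cdot1$. We must show $\tilde\tau\doteq\tau_j$.

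Suppose $F$ and $F+y-z$ are acyclic, with $y\ne z$. The line $H^0(K^{j/2}(F+y))$ is spanned by a section with leading coefficient $1$ at $y$. By (a), $\tilde\tau(F+y-z)/\tilde\tau(F)$ is the coefficient of this section on the standard generator at $z$. By Lemma \ref{kernel} this coefficient is \eqref{szego}, with any factor $E(y,y)$ or $E(z,z)$ omitted. By \eqref{tau} it is therefore $\tau_j(F+y-z)/\tau_j(F)$.

Any two acyclic divisors are joined by a chain of such moves. Indeed, if $F$ is acyclic, then so is $F+y-z$ when one of $y,z$ is given and the other is general. Write the two divisors as $F^*+\sum y_i-\sum z_i$ and $F^*+\sum y_i'-\sum z_i'$, with the same $F^*$ and the same number of terms. Replace the points $y_i,z_i$ and $y_i',z_i'$ one at a time by the same general points. This proves (b).

For (c), $\vartheta$ is even or odd, so $\tau_j(F)\doteq\tau_{2-j}(-F)$. This gives (c) for acyclic $F$. The standard generators $z^{-f_p-1}dz^{j/2}$ and $z^{f_p}dz^{1-j/2}$ pair to residue $1$, so (a) extends it to all $F$.

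For (d), the definition of $\sigma$ gives $\prod_{p'\ne p}E(p,p')^{\Delta_{p'}}\doteq c_p/\sigma(p)$. The theta factors of $\tau_j(F)$ and $\tau_{j+1}(F-\Delta)$ agree, so for acyclic $F$
$$\frac{\tau_j(F)}{\tau_{j+1}(F-\Delta)}\doteq\prod_{p<p'}E(p,p')^{-\Delta_p\Delta_{p'}}\cdot\Big(\prod_p\sigma(p)^{-\Delta_p}\Big)^{j}\cdot\prod_pc_p^{f_p}.$$
This gives (d) for acyclic $F$, and defines $\kappa_0$ and $\kappa_1$. At $p$, the section $s$ sends a standard generator to $c_p$ times a standard generator, to leading order. So (a) extends (d) to all $F$.
\end{proof}

\subsection{On Local Freeness}
The following is proved for unpunctured curves in \cite{FKP1}; for Ramond punctures compare \cite{W3}. It shows that the hypotheses of \cite{Di} do not hold on any open subset of $\M$.

\begin{prop}\label{notfree}
Let $g\ge1$. For the universal family, $R^1\pi_*\oo$ is not locally free at any point with $H^0(J)\ne0$. This includes every point if $n_R>0$.
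\end{prop}

\begin{proof}
Riemann-Roch gives $h^0(J)\ge n_R/2$. Let $w\ne0$ be a section of $J$. We have $m\ge1$, and we choose the coordinates of Section \ref{chart} so that $w(x_1)\ne0$. If $R^1\pi_*\oo$ were locally free, then $\pi_*\oo$ would commute with base change, and $\theta w$ would extend to an odd function on $X$.

Set $t=0$ and $\eta_a=0$ for $a>1$. The extension becomes $\eta_1f+\theta w$ for a meromorphic function $f$ on $C$. By \eqref{rho}, the only pole of $f$ is a simple one at $x_1$, with residue $w(x_1)\neq0$. There is no such function when $g\ge1$.
\end{proof}

\end{document}
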